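\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{observ}[subsection]{Observation}

\def\PP{\mathcal P}
\def\KK{\mathbb K}
\DeclareMathOperator{\Adm}{Adm}

\title[A direct proof of the PBW criterion]{A direct proof of the Poincar\'e-Birkhoff-Witt \\ criterion for Koszul operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Hoffbeck's theorem that an operad with a Poincar\'e-Birkhoff-Witt basis is Koszul. We choose one edge in each monomial and show that, off the diagonal, every chain of the bar construction is homologous to a chain cut at the chosen edges, and that no non-zero cycle has this form. The same argument produces the Poincar\'e-Birkhoff-Witt basis of the dual operad.

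For infinitely many generators the criterion depends on a chain condition, which is implicit in the original proof. We show by an example that it is false without this condition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

The Koszul duality of Ginzburg and Kapranov \cite{GK} provides small complexes for the homology of algebras over an operad, once the operad is known to be Koszul. The usual way to establish this property is the criterion of Hoffbeck \cite[Theorem 3.10]{Hof}, which extends that of Priddy \cite{Prid} for algebras: an operad is Koszul if it has a Poincar\'e-Birkhoff-Witt (PBW) basis. General references are \cite{Fresse, LV} for Koszul operads and \cite{BD, DK10} for the closely related Gr\"obner bases.

\vspace{0.3cm}

The proofs of the criterion that we know all pass through an auxiliary complex. Hoffbeck filters the bar construction by the poset of monomials, identifies the graded pieces with cochain complexes of simplices, and concludes with a spectral sequence; see \cite{BDH} for the treatment of partial orders and \cite[Chapter 8]{LV} for a textbook account. Dotsenko and Khoroshkin \cite{DK13} resolve the associated monomial operad and then deform the differential. Malbos and Ren \cite{MR} construct a polygraphic resolution.

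The purpose of this article is to prove the criterion by linear algebra in the bar construction itself. We exhibit a subspace $U$, spanned by basis elements, with two properties:
\begin{itemize}
\item $U$ contains no non-zero cycle;
\item every chain off the diagonal belongs to $U+\delta U$.
\end{itemize}
The first is seen on a minimal monomial of a cycle, and the second on a maximal counterexample. If $z=u+\delta v$ is a cycle, then so is $u$, hence $z=\delta v$, and this is the whole proof. There is no filtration, no monomial case to compute first, and no comparison theorem. The signs in the differential never have to be determined, and a partial order serves as well as a total one.

We owe two ingredients to earlier work. The description of the bar construction by marked monomials is that of \cite[Section 4]{Hof}; we derive it again from the definitions. The idea of singling out one position in each monomial goes back, for algebras and monoids, to Priddy's homotopy on the graded pieces \cite{Prid} and to Brown's collapsing schemes \cite{Brown}. Our choice of edges is a matching in the sense of the algebraic Morse theory of Sk\"oldberg \cite{Sk} and J\"ollenbeck and Welker \cite{JW}, which is the method closest to ours. We need no result from that theory: the two properties above replace the construction of a Morse complex.

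One hypothesis calls for comment. We assume that there is no infinite increasing sequence of monomials of a given arity and weight. This is automatic when there are finitely many generators in each arity. The statement in the arXiv text of \cite{Hof} has no such hypothesis, but one is needed for the spectral sequence to converge. Read literally for arbitrary infinite sets of generators, that statement is false (Proposition \ref{counter}).

\vspace{0.3cm}

Sections 1--3 contain the definitions and the statement of the criterion, and section 4 contains the proof. Section 5 deduces the result on the dual operad, and section 6 covers non-symmetric operads. The counterexample is in section 7.

\vspace{0.3cm}

\textbf{Conventions.} The ground field $\KK$ is arbitrary. Operads may be graded and have zero differential. Generators of every positive arity, including arity one, are allowed. Orders are partial orders.

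\textbf{Remark.} In sections 1--4 we divide only by $\pm1$. These sections therefore hold over any commutative ring, for modules which are free on the given bases.

\section{Bar construction and Koszul operads}

We recall the definitions, following \cite{Fresse}.

\subsection{Reduced quadratic operads}
Let $M$ be a $\Sigma_*$-module with $M(0)=0$. The free operad $F(M)$ is spanned by trees with vertices labelled by $M$, and the {\it weight} of such a tree is its number of vertices. A {\it reduced quadratic operad} is a quotient $\PP=F(M)/(R)$, where the relations $R$ have weight $2$. It inherits the weight grading. We write $\tilde\PP$ for its part of positive weight.

\subsection{Reduced bar construction}\label{bar}
The {\it reduced bar construction} $B(\PP)=F^c(\Sigma\tilde\PP)$ is spanned by trees with vertices labelled by the suspension of $\tilde\PP$. The {\it degree} of such a tree is its number of vertices, and its {\it weight} is the sum of the weights of the labels. We write $B_d(\PP)_{(s)}$ for the part of degree $d$ and weight $s$.

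The differential $\delta$ is a sum, with signs, over the internal edges. The term of an edge contracts this edge and composes in $\PP$ the labels of its two ends. Thus $\delta$ preserves arity and weight and lowers the degree by one. All that we use about the signs is that $\delta^2=0$.

\subsection{Koszul operads}
The operad $\PP$ is {\it Koszul} if $H_d(B(\PP)_{(s)})=0$ whenever $d\neq s$. The cycles on the diagonal $d=s$ form the {\it Koszul construction} $K(\PP)$.

\section{Trees and monomials}

This section fixes the vocabulary for the bases of $F(M)$ and $B(\PP)$.

\subsection{Labelled trees}\label{trees}
A tree of arity $r$ is rooted, has its leaves numbered $1,\ldots,r$, and has at least one entry at each vertex. It has no non-trivial automorphism. We order the entries of a vertex by the smallest leaf found above each of them.

Let $N$ be a $\Sigma_*$-module with $N(0)=0$. The order on the entries identifies the module of labellings of a tree by $N$ with $\bigotimes_v N(n_v)$, where $n_v$ is the number of entries of $v$. Hence the trees labelled by a homogeneous basis of $N$ form a basis of $F(N)$, and of $F^c(N)$. In the graded case each of these elements is defined up to a sign, which we fix arbitrarily.

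We fix a homogeneous basis $B^M$ of $M$. The trees labelled by $B^M$ are called {\it monomials}.

\subsection{Submonomials and shuffle compositions}
A connected set of vertices of a monomial $\alpha$ carries a {\it submonomial}, whose entries are again numbered in the order of the smallest leaves above them. We write $\alpha_{|e}$ for the submonomial carried by the two ends of an internal edge $e$.

A {\it shuffle composite} $w.\alpha\circ_i\beta$ is obtained by grafting $\beta$ on the $i$th leaf of $\alpha$ and renumbering the leaves by a permutation $w$, in such a way that the two parts carry the submonomials $\alpha$ and $\beta$. These permutations are the pointed shuffles of \cite{Hof}. Cutting a monomial at an internal edge expresses it as a shuffle composite.

\section{The Poincar\'e-Birkhoff-Witt criterion}

We now recall the notion of a PBW basis from \cite[Section 3]{Hof} and state the theorem.

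\subsection{Order on the monomials}
The monomials of each arity are given an order such that $\alpha\leq\alpha'$ and $\beta\leq\beta'$ imply $w.\alpha\circ_i\beta\leq w.\alpha'\circ_i\beta'$ for every shuffle composition.

\begin{observ}\label{context}
If a submonomial $\mu$ of $\alpha$ is replaced by a monomial $\mu'>\mu$, then the resulting monomial $\alpha'$ satisfies $\alpha'>\alpha$.
\end{observ}

\begin{proof}
Cutting the edges around $\mu$ one at a time shows that $\alpha$ is obtained from $\mu$ by successive shuffle compositions with fixed monomials. The same compositions lead from $\mu'$ to $\alpha'$. Each of them is injective and preserves $\leq$, so it preserves $<$.
\end{proof}

\subsection{Poincar\'e-Birkhoff-Witt basis}
A {\it PBW basis} of $\PP$ is a set of monomials, called {\it normal}, which contains $1$ and $B^M$, represents a basis of $\PP$, and has the following properties.
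\begin{enumerate}
\item A shuffle composite $\mu$ of two normal monomials is either normal, or equal in $\PP$ to a linear combination of normal monomials $\mu'>\mu$.
\item A monomial $\alpha$ is normal if and only if $\alpha_{|e}$ is normal for every internal edge $e$.
\end{enumerate}

\subsection{Chain condition}\label{chain}
We require that there be no infinite sequence $\alpha_1<\alpha_2<\cdots$ of monomials of the same arity and weight.

This is no restriction if each $M(n)$ is finite dimensional, since there are then finitely many such monomials. Nor is it one if the relations preserve a further grading of the generators, with finitely many monomials of each arity, weight and grade: we then compare only monomials of the same grade. The condition also holds for a quadratic Gr\"obner basis with respect to a well-order, on any set of generators, our order being the opposite one.

\begin{theo}\label{main}
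A reduced quadratic operad with a PBW basis, for an order satisfying the chain condition, is Koszul.
\end{theo}

\section{Proof of the criterion}\label{proofsection}

We write the differential in a basis, and then prove the two properties announced in the introduction. The arity and the weight $s\geq1$ are fixed throughout.

\subsection{Basis and differential of $B(\PP)$}
Call an internal edge $e$ of a monomial $\alpha$ {\it admissible} if $\alpha_{|e}$ is normal, and let $\Adm_\alpha$ be the set of admissible edges.

By section \ref{trees}, the trees labelled by normal monomials other than $1$ form a basis of $B(\PP)$. Inserting the labels in the vertices, we see such a tree as a monomial $\alpha$ cut into normal blocks. We record it as the pair $(\alpha,S)$, where $S$ is the set of internal edges which are not cut. By condition 2, the blocks are normal exactly when $S\subset\Adm_\alpha$. So the pairs
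\[
(\alpha,S),\qquad S\subset\Adm_\alpha,
\]
form a basis of $B(\PP)$. The degree of $(\alpha,S)$ is $s-|S|$.

The term of $\delta(\alpha,S)$ at a cut edge $e$ joins two blocks. If $e$ is admissible, the new block is normal by condition 2. Otherwise it is not normal, and condition 1 replaces it by larger monomials. With Observation \ref{context}, this gives
\begin{equation}\tag{$*$}\label{diff}
\delta(\alpha,S)=\sum_{e\in\Adm_\alpha\setminus S}\pm\,(\alpha,S\cup\{e\})\;+\;\rho,
\end{equation}
where $\rho$ is a linear combination of pairs $(\beta,T)$ with $\beta>\alpha$ and $|T|=|S|+1$.

\subsection{The subspace $U$}
In each monomial $\alpha$ with $\Adm_\alpha\neq\emptyset$, choose any admissible edge $e_\alpha$. Let $U$ be the span of the pairs which are cut at the chosen edge, that is, of the pairs $(\alpha,S)$ with $\Adm_\alpha\neq\emptyset$ and $e_\alpha\notin S$.

\begin{lemm}\label{cycle}
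Let $z$ be a cycle, and let $\alpha$ be minimal among the monomials occurring in $z$. Then the pairs $(\alpha,S)$ occurring in $z$ are not all in $U$. In particular, $U$ contains no non-zero cycle.
\end{lemm}

\begin{proof}
Suppose that they are all in $U$, and let $(\alpha,S)$ be one of them, with coefficient $c\neq0$. By \eqref{diff} and the minimality of $\alpha$, the pair $(\alpha,S\cup\{e_\alpha\})$ can arise in $\delta z$ only from a pair $(\alpha,T)$ of $z$, by adding one edge to $T$. As $e_\alpha\notin T$, the added edge is $e_\alpha$, and $T=S$. So $(\alpha,S\cup\{e_\alpha\})$ has coefficient $\pm c$ in $\delta z$, which contradicts $\delta z=0$.
\end{proof}

\begin{lemm}\label{reduce}
Every pair $(\alpha,S)$ with $S\neq\emptyset$ belongs to $U+\delta U$.
\end{lemm}

\begin{proof}
Otherwise the chain condition provides a counterexample $(\alpha,S)$ with $\alpha$ maximal. The edge $e_\alpha$ is defined since $S\neq\emptyset$, and it lies in $S$ since $(\alpha,S)\notin U$. Apply \eqref{diff} to the element $(\alpha,S\setminus\{e_\alpha\})$ of $U$. The term $e=e_\alpha$ is $\pm(\alpha,S)$. The terms $e\neq e_\alpha$ are in $U$, and $\rho$ is in $U+\delta U$ by the maximality of $\alpha$. Hence $(\alpha,S)\in U+\delta U$, a contradiction.
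\end{proof}

\subsection{Conclusion}\label{conclusion}
A cycle $z$ of degree $d\neq s$ is a combination of pairs with $S\neq\emptyset$. By Lemma \ref{reduce}, we have $z=u+\delta v$ with $u,v\in U$. Then $\delta u=0$, so $u=0$ by Lemma \ref{cycle}. Thus $z=\delta v$, and Theorem \ref{main} is proved. \qed

\subsection*{Remark}
When each $M(n)$ is finite dimensional, a count can replace Lemma \ref{reduce}. Let $n_d$ be the dimension of $U$ in degree $d$. For $d<s$, a pair of degree $d$ either lies in $U$ or comes from a unique pair of $U$ by adding $e_\alpha$. So the bar construction has dimension $n_d+n_{d+1}$ in degree $d$. By Lemma \ref{cycle}, the outgoing and incoming differentials have ranks at least $n_d$ and $n_{d+1}$. The homology in degree $d$ is therefore zero.

\section{The dual of a Poincar\'e-Birkhoff-Witt operad}

The same two lemmas give the second result of Hoffbeck \cite[Section 5]{Hof}. Here each $M(n)$ is finite dimensional, and $\#$ denotes the linear dual in each arity and weight.

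The diagonal of $B(\PP)$ is $F^c(\Sigma M)$, and we write $\alpha$ for its basis element $(\alpha,\emptyset)$. Up to signs, the dual basis elements $\alpha^\#$ are the monomials of $F(\Sigma^{-1}M^\#)$. We use the standard presentation of the dual of any quadratic operad \cite{GK}, \cite[Section 5.2]{Fresse}: restriction of linear forms is a surjective morphism of operads $F(\Sigma^{-1}M^\#)\to K(\PP)^\#$, with kernel generated in weight $2$.

\begin{theo}\label{dual}
If $\PP$ has a PBW basis, then the monomials $\alpha^\#$ with $\Adm_\alpha=\emptyset$ form a PBW basis of $K(\PP)^\#$ for the opposite order.
\end{theo}

\begin{proof}
Let $\Adm_\alpha=\emptyset$. Section \ref{conclusion}, applied to the cycle $\delta\alpha$, gives an element $v\in U$, which we may take on the diagonal, such that $z_\alpha=\alpha-v$ is a cycle. The $z_\alpha$ are linearly independent. Any cycle on the diagonal differs from a combination of them by a cycle of $U$, which is zero. So the $z_\alpha$ form a basis of $K(\PP)$, and the $\alpha^\#$ with $\Adm_\alpha=\emptyset$ restrict to the dual basis.

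By Lemma \ref{cycle}, the only minimal monomial of $z_\alpha$ is $\alpha$, so all its other monomials are larger than $\alpha$. For a monomial $\beta$ with $\Adm_\beta\neq\emptyset$, we therefore have in $K(\PP)^\#$
\[
\beta^\#=\sum_{\alpha<\beta,\ \Adm_\alpha=\emptyset}\beta^\#(z_\alpha)\,\alpha^\#.
\]
This gives condition 1 for the opposite order. The property $\Adm_\alpha=\emptyset$ is checked edge by edge, which gives condition 2 and shows that the unit and the generators are in the basis.
\end{proof}

\section{Non-symmetric operads}

For a non-symmetric operad, the trees are planar with leaves numbered from left to right, and the shuffle compositions are replaced by the compositions $\circ_i$. With this reading, sections 3--5 apply word for word. Theorems \ref{main} and \ref{dual} thus hold for non-symmetric operads, with no need to symmetrize.

\section{An example with infinitely many generators}

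We show that the chain condition cannot be removed from Theorem \ref{main}. The example is an algebra, that is, an operad concentrated in arity one. It plays no part in the proof above.

\subsection{The algebra $A$}
The generators are arranged in four levels:
\[
X_1=\{t\},\quad X_2=\{x,a\},\quad X_3=\{b_0,b_1,b_2,\ldots\},\quad X_4=\{c\}.
\]
The product of an element of $X_j$ by an element of $X_k$ is set to zero unless $k=j+1$. The remaining relations are
\begin{gather*}
ta=0,\qquad b_0c=0,\qquad xb_0=ab_1,\\
b_{2i-1}c=b_{2i}c,\qquad ab_{2i}=ab_{2i+1}\qquad(i\geq1).
\end{gather*}
We order words by length, and then lexicographically with $t<x<a<b_0<b_1<\cdots<c$. This order is compatible with concatenation; it is the order of \cite[Section 3.4]{Hof}.

\begin{prop}\label{counter}
The quadratic algebra $A$ has a PBW basis for this order, and is not Koszul.
\end{prop}

\begin{proof}
Each relation kills a word or identifies two words. So $A$ has a basis formed by the classes of words which are not equivalent to zero. In length at least two, these classes are the following, where $i\geq1$:
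\[
\begin{array}{c|l}
\text{levels} & \text{classes}\\ \hline
1,2 & \{tx\}\\
2,3 & \{xb_i\},\ \{ab_0\},\ \{xb_0,\,ab_1\},\ \{ab_{2i},\,ab_{2i+1}\}\\
3,4 & \{b_{2i-1}c,\,b_{2i}c\}\\
1,2,3 & \{txb_i\}\\
2,3,4 & \{xb_{2i-1}c,\,xb_{2i}c\}\\
1,2,3,4 & \{txb_{2i-1}c,\,txb_{2i}c\}.
\end{array}
\]
Indeed, each listed set is closed under the relations, and none of its words contains a zero product of two letters. Every other word contains such a product, or vanishes by one of the computations
\[
txb_0=tab_1=0,\qquad 0=xb_0c=ab_1c=ab_2c=ab_3c=\cdots.
\]
Declare normal the unit, the generators, and the last word of each class. This word is the largest of its class, so condition 1 holds. The words of length at least three whose factors of length two are all normal are $txb_i$, $xb_{2i}c$ and $txb_{2i}c$, because $ab_n$ and $b_nc$ are never both normal. So condition 2 holds.

The element $z=[t|ab_1|c]$ of the bar construction has degree $3$ and weight $4$. It is a cycle, as $tab_1=ab_1c=0$. Suppose that $z=\delta y$. Since $\delta$ preserves the sequence of levels, we may assume that
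\[
y=[t|x|b'|c]+[t|a|b|c],
\]
where $b'$ and $b=\sum_n\lambda_nb_n$ are finite combinations of the $b_n$. The only term of $\delta y$ with a first entry of weight two is $\pm[tx|b'|c]$, so $b'=0$. There remains
\[
[t|ab_1|c]=\pm[t|ab|c]\pm[t|a|bc],
\]
whence $ab=\pm ab_1$ and $bc=0$. In the normal basis, these equations give $\lambda_1=\pm1$ and
\[
\lambda_{2i}+\lambda_{2i+1}=0,\qquad \lambda_{2i-1}+\lambda_{2i}=0\qquad(i\geq1).
\]
Thus $\lambda_n\neq0$ for all $n\geq1$, which is impossible for a finite combination. Hence $H_3(B(A)_{(4)})\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDH} J. Bellier-Mill\`es, B. Delcroix-Oger, E. Hoffbeck, \emph{Operads with compatible CL-shellable partition posets admit a Poincar\'e-Birkhoff-Witt basis}, arXiv:1811.11770.

\bibitem{BD} M. Bremner, V. Dotsenko, \emph{Algebraic operads: an algorithmic companion}, CRC Press, 2016.

\bibitem{Brown} K. S. Brown, \emph{The geometry of rewriting systems: a proof of the Anick-Groves-Squier theorem}, in Algorithms and classification in combinatorial group theory, Math. Sci. Res. Inst. Publ. 23, Springer, 1992, 137--163.

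\bibitem{DK10} V. Dotsenko, A. Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. 153 (2010), 363--396.

\bibitem{DK13} V. Dotsenko, A. Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. 18 (2013), 707--747.

\bibitem{Fresse} B. Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. 346, Amer. Math. Soc., 2004, 115--215.

\bibitem{GK} V. Ginzburg, M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994), 203--272.

\bibitem{Hof} E. Hoffbeck, \emph{A Poincar\'e-Birkhoff-Witt criterion for Koszul operads}, Manuscripta Math. 131 (2010), 87--110. Our references are to the text arXiv:0709.2286.

\bibitem{JW} M. J\"ollenbeck, V. Welker, \emph{Minimal resolutions via algebraic discrete Morse theory}, Mem. Amer. Math. Soc. 197 (2009), no. 923.

\bibitem{LV} J.-L. Loday, B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

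\bibitem{MR} P. Malbos, I. Ren, \emph{Shuffle polygraphic resolutions for operads}, arXiv:2012.15718.

\bibitem{Prid} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem{Sk} E. Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. 358 (2006), 115--129.

\end{thebibliography}

\end{document}
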